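\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\Aut}{{\rm Aut}}

\begin{document}

\title{A Short Proof of the Symmetry Preserving Removal Lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this note we give a short, self-contained proof of Szegedy's symmetry
preserving removal lemma. The hypergraph removal lemma is not assumed, so
we obtain a short proof of that result too. The argument is finite and
uses only basic properties of entropy. We divide the indicator of each
color by its conditional probability, and this reduces the usual counting
step to a telescoping sum and the chain rule. As an application we recover
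the diagonal version of Szemer\'edi's theorem.
\end{abstract}

\section{Introduction}

By a directed $k$-uniform hypergraph $G$ on a finite set $V(G)$ we mean a
set of $k$-tuples of distinct vertices, called edges. A map
$z:V(F)\to V(G)$ is a {\bf homomorphism} if it takes every edge of $F$ to
an edge of $G$. The fraction of all maps $V(F)\to V(G)$ with this property
is the {\bf homomorphism density} $t(F,G)$. The permutations of $V(G)$
that take edges to edges form the {\bf automorphism group} $\Aut(G)$.

The following theorem is due to Gowers \cite{Gow} and to Nagle, R\"odl,
Schacht and Skokan \cite{NRS,RS}.

\begin{theorem}[Removal Lemma]\label{rem}
Given a directed $k$-uniform hypergraph $F$ and $\epsilon>0$, there is
$\delta>0$ with the following property. Every directed $k$-uniform
hypergraph $G$ with $t(F,G)\leq\delta$ has a set $S$ of at most
$\epsilon|V(G)|^k$ edges such that $t(F,G\setminus S)=0$.
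\end{theorem}

Szegedy \cite{Sz} strengthened it as follows.

\begin{theorem}[Symmetry Preserving Removal Lemma]\label{sym}
Given a directed $k$-uniform hypergraph $F$ and $\epsilon>0$, there is
$\delta>0$ with the following property. Every directed $k$-uniform
hypergraph $G$ with $t(F,G)\leq\delta$ has a set $S$ of at most
$\epsilon|V(G)|^k$ edges such that $t(F,G\setminus S)=0$ and
$\Aut(G)\subseteq\Aut(G\setminus S)$.
\end{theorem}

His proof adds a few lines of averaging to Theorem \ref{rem}, so nearly
all the work is in the theorem that it quotes. Our aim is to simplify the
whole proof, and we make no use of Theorem \ref{rem}. The argument
naturally produces a weighting of the edges rather than a set of edges.

Let $\{V_v\}_{v\in J}$ be a finite family of nonempty finite sets. For
$e\subseteq J$ put $V_e=\prod_{v\in e}V_v$, and let $z_e\in V_e$ be the
restriction of $z\in V_J$. Given a family $\cE$ of $k$-element subsets of
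$J$ and sets $G_e\subseteq V_e$ for $e\in\cE$, we call $z\in V_J$ a
{\bf copy} if $z_e\in G_e$ for every $e\in\cE$.

\begin{theorem}[Fractional Removal Lemma]\label{frac}
For every $\epsilon>0$ there is $\delta=\delta(k,|J|,\epsilon)>0$ with the
following property. If there are at most $\delta|V_J|$ copies, then there
are functions $d_e:V_e\to[0,\infty)$ for $e\in\cE$, each of average at
most $\epsilon$, such that $\sum_{e\in\cE}d_e(z_e)\geq1$ for every copy
$z$.
\end{theorem}

We prove this in Section \ref{weights}. Theorem \ref{sym} follows from it
by Szegedy's averaging argument (see also \cite{CSV,KL}).

\begin{proof}[Proof of Theorem \ref{sym}]
We may assume that $F$ has an edge. Let $J=V(F)$, let every $V_v$ be
$V=V(G)$, and let $\cE$ consist of the underlying sets of the edges of
$F$. Let $G_e$ be the set of maps $e\to V$ that take all edges of $F$ on
$e$ to edges of $G$. The copies are then exactly the homomorphisms. Apply
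Theorem \ref{frac} with $\epsilon/|F|^2$ in place of $\epsilon$. Identify
each $V_e$ with $V^k$ by choosing one edge of $F$ on $e$, and put
\[
\bar d(y)=\E_\pi\sum_{e\in\cE}d_e(\pi y)\quad(y\in V^k),\qquad
S=\{y\in G:\ \bar d(y)\geq1/|F|\},
\]
where $\pi$ is uniform in $\Aut(G)$. The function $\bar d$ is invariant
under $\Aut(G)$ and has average at most $\epsilon/|F|$. Hence $S$ and
$G\setminus S$ are invariant, and $|S|\leq\epsilon|V|^k$. If $z$ is a
homomorphism from $F$ to $G$ then so is every $\pi\circ z$, and therefore
$\sum_{e\in\cE}\bar d(z_e)\geq\E_\pi\sum_{e\in\cE}d_e(\pi z_e)\geq1$.
So one of the edges $z_e$ lies in $S$.
\end{proof}

The idea behind Theorem \ref{frac} is to perturb a copy $z$ at random. We
build a measure on $V_J$ of bounded density and of total mass close to
$1$, whose marginal on $V_e$ depends, up to a small error, only on $z_e$.
Roughly, $d_e(z_e)$ is the mass that this marginal puts outside $G_e$. If
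these numbers have a small sum, then most of the measure sits on copies,
and so there are many copies.

The closest earlier proofs of removal lemmas are those of Tao \cite{Tao},
Ishigami \cite{Ish} and Lim \cite{Lim}. The last of these is a recent
short proof of Szemer\'edi's theorem that yields the removal lemma for
simplices. All three estimate the size of a typical cell of a partition.
The difficulty is that the error allowed at one level is much larger than
the cells created at the levels below it, so bad cells have to be
identified and discarded. Tao and Ishigami control the remaining cells by
an inductive Cauchy--Schwarz argument that passes to larger hypergraphs.
Lim uses a joint induction on two lemmas, together with a sampling
argument. The proofs in \cite{ES,Tao3,Tow} work in an infinite limit space
instead. Our proof has no bad cells and no limit space. The weights
(\ref{w}) have the right marginals for {\it every} $z$, and the large
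errors are simply added up, once, by the chain rule. We have not seen
this way of counting elsewhere.

The other ingredients are known. Lemma \ref{col} is an entropy form of
Tao's coarse and fine regularization \cite{Tao,Tao2}, which is related to
the strong regularity lemma of \cite{AFKS}. Fox \cite{Fox} used entropy
increments for graph removal. The telescoping in Lemma \ref{marg} is the
standard one from graph limit theory \cite{LS}, and its conclusion is a
weighted analogue of Lim's local prediction property. Normalizing by
densities and taking logarithms, as in Lemma \ref{ent}, is familiar from
work on Sidorenko's conjecture \cite{LiS}. Perturbing a copy is in the
spirit of the density point argument of Elek and Szegedy \cite{ES}. Our
$\delta$ is effective, but we claim no improvement of the known bounds.

\section{Colorings and Weights}\label{weights}

In this section we color the tuples of length at most $k$, turn the colors
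into weights, and prove Theorem \ref{frac}. We regard a function on $V_e$
as a function on $V_J$, and hence as a random variable under the uniform
measure. The letters $x$ and $z$ denote points of $V_J$, taken independent
and uniform when we average over them. We put $N=2^{|J|}$.

We write $H$ for Shannon entropy with natural logarithms. We use the chain
rule, the bound $0\leq H(X|Y)\leq\log r$ when $X$ has at most $r$ values,
and the fact that conditioning does not increase entropy. We also use
Pinsker's inequality \cite[Lemma 11.6.1]{CT}. Applied to conditional
distributions and averaged, it gives, for finitely valued $X,Y,Z$ and every
value $a$,
\begin{equation}\label{pinsker}
\E\,\bigl|\Prob(X=a\,|\,Y,Z)-\Prob(X=a\,|\,Y)\bigr|
\leq\sqrt{H(X|Y)-H(X|Y,Z)}.
\end{equation}

\begin{definition}
A {\bf face} is a nonempty subset of $J$ with at most $k$ elements. An
{\bf $m$-coloring} of a face $e$ is a function on $V_e$ with at most $m$
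values. An {\bf $i$-bit view} of $e$ is a tuple of functions
$V_{e\setminus\{v\}}\to\{0,1\}^i$, one for each $v\in e$.
\end{definition}

An $i$-bit view and a $1$-bit view together form an $(i+1)$-bit view. All
views of a one-element face are constant.

\begin{lemma}[Coloring Lemma]\label{col}
Fix $J$, a number $\alpha>0$ and a non-increasing function
$\eta:\mathbb{N}\to(0,\infty)$. For all $k\geq1$ and $r\geq2$ there is
$R=R(k,r)$, independent of the sets $V_v$, with the following property.
Given $r$-colorings $c_e$ of the $k$-element faces, there are an integer
$m$ with $r\leq m\leq R$, $m$-colorings $c_e$ of the smaller faces, and
views $Q_e$ of all faces, such that for every face $e$ and every $1$-bit
view $g$ of $e$,
\begin{align}
H\bigl(c_e\,|\,(c_f)_{f\subsetneq e}\bigr)&\leq H(c_e|Q_e)+\alpha,
\label{coarse}\\
H(c_e|Q_e)&\leq H(c_e|Q_e,g)+\eta(m).\label{fine}
\end{align}
\end{lemma}

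\begin{proof}
We use induction on $k$. For $k=1$ all views are constant and we take
$m=R=r$. Let $k>1$. For a $k$-element face $e$ let $h_e(i)$ be the minimum
of $H(c_e|Q)$ over the $i$-bit views $Q$ of $e$. Each $h_e$ is
non-increasing, and their sum $h$ lies between $0$ and $D=N\log r$. Put
\[
R_i=R(k-1,r2^{i|J|}),\qquad L(i)=i+\lceil D/\eta(R_i)\rceil.
\]
The total drop of $h$ is at most $D$. So among the first
$\lceil D/\alpha\rceil$ terms of the sequence $0,L(0),L(L(0)),\dots$ there
is an $i$ with $h(i)-h(L(i))\leq\alpha$. For the same reason there is a
$j$ with $i\leq j<L(i)$ and $h(j)-h(j+1)\leq\eta(R_i)$. By monotonicity,
every $h_e$ satisfies
\[
h_e(i)\leq h_e(j)+\alpha,\qquad h_e(j)\leq h_e(j+1)+\eta(R_i).
\]

Let $P_e$ and $Q_e$ be views attaining $h_e(i)$ and $h_e(j)$. Color each
$(k-1)$-element face $f$ by the list of those components of the views
$P_e$, $e\supset f$, that are defined on $V_f$. This takes at most
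$2^{i|J|}$ colors. The induction hypothesis gives an $m$ with
$r\leq m\leq R_i$ and settles all faces with fewer than $k$ elements. If
$|e|=k$, then the colors $(c_f)_{f\subsetneq e}$ determine $P_e$, so the
first inequality above gives (\ref{coarse}). The second gives
(\ref{fine}), since $h_e(j+1)\leq H(c_e|Q_e,g)$ and
$\eta(R_i)\leq\eta(m)$. Take for $R$ the largest $R_i$ over the
$\lceil D/\alpha\rceil$ candidates for $i$.
\end{proof}

We now turn to the setting of Theorem \ref{frac}, where we may assume
$\epsilon\leq1$. Put
\[
\alpha=\frac{\epsilon}{8N},\qquad B(m)=1+\frac m\alpha,\qquad
\eta(m)=\Bigl(\frac{\alpha}{N\,B(m)^N}\Bigr)^2.
\]
Let $c_e$ be the indicator of $G_e$ for $e\in\cE$, and a constant for the
other $k$-element faces. Apply Lemma \ref{col} with $r=2$, and write
$B=B(m)$ and $\gamma=\alpha/m$.

Let $p_f(z,x)$ be the probability that $c_f$ takes the value $c_f(z)$,
given that $Q_f$ takes the value $Q_f(x)$. For faces $f$ and sets
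$I\subseteq J$ define the {\bf weights}
\begin{equation}\label{w}
w_f(z,x)=\frac{\one[c_f(x)=c_f(z)]+\gamma}{p_f(z,x)+\gamma},\qquad
W_I(z,x)=\prod_{\text{faces }f\subseteq I}w_f(z,x).
\end{equation}
The role of $\gamma$ is to ensure that $0<w_f\leq B$. The weight $W_I$
depends on $x$ only through $x_I$, and on $z$ only through the colors
$c_f(z)$ with $f\subseteq I$. Also $W_\emptyset=1$.

\bigskip

\noindent{\bf Example 1.} Let $k=2$ and let $z$ be a triangle in a graph.
The colors of the vertices form a coarse partition, and the view of a pair
comes from much finer partitions. Up to the correction $\gamma$, the
weight $W_J(z,\cdot)$ picks each $x_v$ uniformly from the coarse class of
$z_v$. For each pair it then multiplies by the indicator of the graph,
divided by the edge density between the two fine classes.

\bigskip

The next lemma uses only (\ref{fine}), and the one after it uses only
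(\ref{coarse}).

\begin{lemma}[Marginal Lemma]\label{marg}
For every $z\in V_J$, $I\subseteq J$ and $\phi:V_I\to[0,1]$,
\[
\bigl|\E_x\,W_J(z,x)\phi(x_I)-\E_x\,W_I(z,x)\phi(x_I)\bigr|\leq\alpha.
\]
\end{lemma}

\begin{proof}
Fix $z$. Let $f$ be a face and let $u=\prod_{v\in f}g_v$, where
$g_v:V_J\to[0,1]$ does not depend on $x_v$. We claim that
\begin{equation}\label{cut}
|\E_x\,(w_f-1)u|\leq B\sqrt{\eta(m)}.
\end{equation}
By fixing the coordinates outside $f$ and writing each $g_v$ as
$\int_0^1\one[g_v>s]\,ds$, we may assume that $g=(g_v)_{v\in f}$ is a
$1$-bit view of $f$. Let $p'=\Prob(c_f=c_f(z)\,|\,Q_f,g)$. The function
$u/(p_f+\gamma)$ is determined by $(Q_f,g)$ and lies in $[0,B]$, so
\[
|\E_x\,(w_f-1)u|=\Bigl|\E_x\,(p'-p_f)\frac{u}{p_f+\gamma}\Bigr|
\leq B\,\E_x|p'-p_f|.
\]
Now (\ref{cut}) follows from (\ref{pinsker}) and (\ref{fine}).

Delete from the product $W_J\phi$ the factors $w_f$ with
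$f\not\subseteq I$, one at a time, larger faces first. When $w_f$ is
deleted, each remaining factor depends only on the coordinates in $I$, or
only on those in a different face of size at most $|f|$. In either case it
is independent of $x_v$ for some $v\in f$. So the product of the remaining
factors has the form $B^{N-1}u$ with $u$ as above. By (\ref{cut}) the
deletion changes the expectation by at most $B^N\sqrt{\eta(m)}=\alpha/N$,
and there are fewer than $N$ deletions.
\end{proof}

\begin{lemma}[Entropy Lemma]\label{ent}
For every face $e$,
\[
\E_{z,x}\,W_e(z,x)\one[c_e(x)=c_e(z)]\geq1-2N\alpha.
\]
\end{lemma}

\begin{proof}
Let $C=(c_f)_{f\subseteq e}$ and $\rho(x)=\Prob_z(C(z)=C(x))$. If
$C(z)=C(x)$ then $W_e(z,x)=W_e(x,x)$. Keeping only these pairs and using
$s\geq1+\log s$, we see that the left side is at least
\[
\E_x\,\rho(x)W_e(x,x)\geq1-H(C)+\sum_{f\subseteq e}\E_x\log w_f(x,x).
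\]
The chain rule, with the faces listed by increasing size, and
(\ref{coarse}) give
\[
H(C)\leq\sum_{f\subseteq e}\bigl(H(c_f|Q_f)+\alpha\bigr).
\]
On the other hand, $p=p_f(x,x)$ is positive and satisfies
$\E_x(-\log p)=H(c_f|Q_f)$ and $\E_x(1/p)\leq m$, because $c_f$ has at
most $m$ values. Since $\log w_f(x,x)\geq-\log(p+\gamma)\geq-\log p-\gamma/p$,
we get
\[
\E_x\log w_f(x,x)\geq H(c_f|Q_f)-\alpha.
\]
The entropies cancel, and each of the fewer than $N$ faces costs
$2\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{frac}]
Take $\delta=\frac14B(R)^{-N}$, which depends only on $k$, $|J|$ and
$\epsilon$. For $e\in\cE$ put
\[
d_e(z_e)=2\,\E_x\,W_e(z,x)\one[c_e(x)\neq c_e(z)].
\]
Lemma \ref{marg} with $\phi=1$, applied to $I=\emptyset$ and to $I=e$,
shows that $|\E_xW_J-1|\leq\alpha$ and $\E_xW_e\leq1+2\alpha$ for every
$z$. By Lemma \ref{ent}, the average of $d_e$ is therefore at most
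$2(2\alpha+2N\alpha)\leq\epsilon$.

Let $z$ be a copy. Every $x$ either is a copy or has $c_e(x)\neq c_e(z)$
for some $e\in\cE$. Using $W_J\leq B^N$ and then Lemma \ref{marg}, we
obtain
\begin{align*}
1-\alpha\leq\E_xW_J
&\leq B^N\delta+\sum_{e\in\cE}\E_x\,W_J\one[c_e(x)\neq c_e(z)]\\
&\leq\frac14+\sum_{e\in\cE}\Bigl(\frac{d_e(z_e)}2+\alpha\Bigr).
\end{align*}
Since $(|\cE|+1)\alpha\leq N\alpha\leq1/8$, it follows that
$\sum_{e\in\cE}d_e(z_e)\geq1$.
\end{proof}

This completes the proof of Theorem \ref{sym}, and with it the proof of
Theorem \ref{rem}.

\section{Arithmetic Progressions}

Theorem \ref{frac} is already stated for partite hypergraphs, so the
application in \cite{Sz} follows from it directly. We use the construction
given there, which is based on an idea of Solymosi \cite{Sol}.

\bigskip

\noindent{\bf Example 2.} Let $t\geq2$ and let $S_1,\dots,S_t$ be subsets
of a finite Abelian group $A$. Take $J=\{1,\dots,t\}$, $V_v=A$, and
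$\cE=\{e_1,\dots,e_t\}$ with $e_i=J\setminus\{i\}$. The map
$\psi_i(z)=\sum_j(j-i)z_j$ does not involve $z_i$, and it is a
homomorphism from $V_{e_i}$ onto $A$. Put $G_{e_i}=\psi_i^{-1}(S_i)$. The
homomorphism $\psi=(\psi_1,\dots,\psi_t)$ maps $A^t$ onto the group of all
$t$-term progressions, which has $|A|^2$ elements. So if
$S_1\times\dots\times S_t$ contains at most $\delta|A|^2$ progressions,
then there are at most $\delta|V_J|$ copies.

Apply Theorem \ref{frac} with $\epsilon/t$, and let $\bar d_i(s)$ be the
average of $d_{e_i}$ over $\psi_i^{-1}(s)$. Suppose that
$(s_1,\dots,s_t)\in S_1\times\dots\times S_t$ is a progression, and let
$z$ be uniform in its preimage under $\psi$. Then $z_{e_i}$ is uniform in
$\psi_i^{-1}(s_i)$, because exactly one choice of $z_i$ gives the
prescribed common difference $-\sum_jz_j$. Hence
$\sum_i\bar d_i(s_i)\geq1$. Deleting from each $S_i$ the at most
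$\epsilon|A|$ elements with $\bar d_i(s)\geq1/t$ proves the following
result of \cite{Sz}.

\begin{theorem}[Diagonal Szemer\'edi Theorem]
Given $t\geq2$ and $\epsilon>0$, there is $\delta>0$ with the following
property. Let $S_1,\dots,S_t$ be subsets of a finite Abelian group $A$
whose product contains at most $\delta|A|^2$ arithmetic progressions. Then
all these progressions can be destroyed by deleting at most $\epsilon|A|$
elements from each $S_i$.
\end{theorem}

\end{document}
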